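\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Higher Bruhat orders and oriented matroids.\\ Periodicity and enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the logarithmic asymptotics of the size of the higher Bruhat order $B(n,k)$. We prove that $\log_2|B(n,k)|\sim\frac1n\binom{n}{k+1}$ whenever $k$ and $n-k$ both tend to infinity, at any relative speed. The lower bound comes from imposing periodic boundary conditions on a threshold construction. For the upper bound, we show that after a sparse random sample of signs is revealed, nearly all of the entropy lies in signs that are close to pairwise independent, and we bound the number of such signs. We obtain the corresponding formula for uniform oriented matroids of rank $r$ on $n$ elements when $r\to\infty$ and $r=o(n)$. We also determine the logarithm of the number of all uniform oriented matroids on $n$ elements to within a factor of $2+o(1)$.
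\end{abstract}

\section{Introduction}\label{sec-intro}

The higher Bruhat orders $B(n,k)$ were introduced by Manin and Schechtman \cite{MS} as generalizations of the weak order on permutations. (Our terminology is collected in Section \ref{sec-def}.) For background, the reader may consult \cite{Ziegler} on the orders themselves, \cite{FW} on their geometry, and \cite{OM} on oriented matroids. The elements of $B(n,k)$ appear in several subjects, as tilings of cyclic zonotopes, as arrangements of pseudohyperplanes, and as monotone colorings in Ramsey theory. This paper concerns the problem of counting them, which goes back to Knuth \cite{Knuth} and Ziegler \cite{Ziegler}.

\begin{defn}\label{def-sig}
A \emph{signotope of rank $r$} on $[n]=\{1,\dots,n\}$ is a map $\chi$ from the $r$-subsets of $[n]$ to $\{-1,+1\}$ such that, for every set $P=\{p_0<p_1<\dots<p_r\}\subseteq[n]$, the sequence
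\[ \chi(P\setminus\{p_0\}),\ \chi(P\setminus\{p_1\}),\ \dots,\ \chi(P\setminus\{p_r\}) \]
changes sign at most once. Let $s(n,r)$ denote the number of signotopes of rank $r$ on $[n]$.
\end{defn}

Ziegler \cite{Ziegler} showed that $|B(n,k)|=s(n,k+1)$. Throughout the paper, logarithms have base $2$, and we write
\[ M=\binom nr \qquad\text{and}\qquad N=\frac1n\binom nr . \]

Formulas are known only near the ends of the range: $s(n,1)=2^n$, $s(n,2)=n!$, $s(n,n-1)=2n$, and $s(n,n-2)=2^n+n2^{n-2}-2n$ \cite{Ziegler,Chau}. The number $s(n,3)$ counts simple arrangements of $n$ pseudolines, and $0.2721\,n^2\le\log s(n,3)\le0.6496\,n^2$ for large $n$ \cite{CDFS,Dallant}. For each fixed $r\ge3$, Balko \cite{Balko} proved that $\log s(n,r)$ has order $n^{r-1}$, with lower and upper constants $r^{-4r}$ and $2^{r-2}/(r-1)!$. Chau \cite{Chau} improved both constants. His bounds place the ratio $(\log s(n,r))/N$, for large $n$, between quantities of order $r^{-1/2}$ and $r$. An entropy argument of Bansal, Pendavingh, and van der Pol \cite{BPP1}, which we recall in Section \ref{sec-sample}, bounds this ratio above by an absolute constant.

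Our main result, Theorem \ref{thm-main}, finds the limit of the ratio:
\begin{equation}\label{eq-main}
\log s(n,r)\;\sim\;\frac1n\binom nr\qquad\text{as }\min\{r,n-r\}\to\infty .
\end{equation}
No other relation between $n$ and $r$ is assumed. In particular, the best lower and upper constants in front of $n^{r-1}$ are both asymptotic to $1/r!$ as $r\to\infty$.

\begin{rem}
Neither $r\to\infty$ nor $n-r\to\infty$ can be dropped from \eqref{eq-main}. By the results quoted above, the ratio eventually exceeds $1.63$ when $r=3$, and it tends to $2$ when $r=n-2$. We do not determine the exact constant for any fixed $r\ge3$.
\end{rem}

Much of our argument applies to arbitrary uniform oriented matroids, that is, to simple arrangements of pseudohyperplanes. Let $u(n,r)$ denote the number of uniform chirotopes of rank $r$ on $[n]$; this is twice the number of uniform oriented matroids. It is classical that $\log u(n,r)$ has order $n^{r-1}$ for fixed $r\ge3$ \cite[Sec.\ 7.4]{OM}. Theorems \ref{thm-order} and \ref{thm-om} give
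\begin{equation}\label{eq-om}
\frac1n\binom nr\;\le\;\log u(n,r)\;\le\;\frac{1+o(1)}{\max\{r,n-r\}}\binom nr
\qquad\text{as }\min\{r,n-r\}\to\infty .
\end{equation}
The two sides agree asymptotically when $r=o(n)$ or $n-r=o(n)$. When $r$ is proportional to $n$ they differ by a factor of up to $2$, as do the bounds in \cite{BPP2} for unoriented matroids. We remove this factor for signotopes, but we have not been able to do so in general.

\begin{conj}
As $\min\{r,n-r\}\to\infty$, we have $\log u(n,r)\sim N$.
\end{conj}

Section \ref{sec-periodic} contains the lower bound. Sections \ref{sec-sample} and \ref{sec-indep} reduce the upper bound to an extremal problem about nearly independent signs. We prove \eqref{eq-om} in Section \ref{sec-om} and \eqref{eq-main} in Section \ref{sec-bruhat}.

\subsection{Motivation}\label{sec-motiv}

Write $\Sigma B$ for the sum of the elements of a set $B$. A natural way to build many signotopes is to fix a threshold $c$, give $B$ the sign of $\Sigma B-c$, and choose the signs on the level $\Sigma B=c$ freely. For $n$ much larger than $r$, the sum of a random $r$-set has standard deviation of order $n\sqrt r$. Even the best level therefore contains only about $N/\sqrt r$ sets, which is the order of Chau's lower bound. The construction is wasteful, because for most sets $P$ the sequence in Definition \ref{def-sig} stays on one side of the threshold and never uses its sign change.

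Our remedy resembles an idea of Madras and Troyka \cite{MT}. Following a suggestion of Clisby, they imposed periodic boundary conditions on pattern-avoiding permutations, so that every part of a configuration resembles the middle. They combined periodicity with the requirement that every displacement be smaller than the period $n$. Both ingredients have counterparts here. We view $B$ as $r$ particles on a ring of $n$ sites, so that $\Sigma B$ is meaningful only modulo $n$, and we replace the threshold $c$ by all of its translates $c+n\Z$. Now every set is close to a threshold. Also, two $r$-subsets of $P$ differ by a displacement of one particle through fewer than $n$ sites, so no sequence in Definition \ref{def-sig} meets two thresholds.

The resulting construction is very short, and the bulk of the paper shows that it is asymptotically optimal. In this respect \eqref{eq-main} resembles Kleitman's solution \cite{Kleitman} of Dedekind's problem (see Kahn \cite{Kahn} for a proof by entropy), where one family of free binary choices also accounts for almost all of the logarithm.

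\subsection{Definitions and notation}\label{sec-def}

We abbreviate $B\cup\{g\}$ and $B\setminus\{e\}$ to $B+g$ and $B-e$. Once $n$ and $r$ are given, a \emph{packet} is an $(r+1)$-subset $P$ of $[n]$, and its \emph{members} are the sets $P-p$, listed in increasing order of $p$. Two $r$-sets are \emph{adjacent} if they share $r-1$ elements. Two adjacent sets are members of exactly one common packet, and they contain exactly one common $(r-1)$-set. For a collection $F$ of $r$-sets, $\adj(F)$ denotes the number of unordered adjacent pairs in $F$.

Any map $\chi$ from $r$-sets to $\{-1,+1\}$ extends to ordered $r$-tuples of distinct elements, by listing each set in increasing order and requiring $\chi$ to be alternating. It is a \emph{uniform chirotope} if, for every $(r-2)$-tuple $C$ and all distinct $a,b,c,d$ outside $C$, the three signs
\begin{equation}\label{eq-gp}
\chi(Cab)\chi(Ccd),\qquad-\chi(Cac)\chi(Cbd),\qquad\chi(Cad)\chi(Cbc)
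\end{equation}
are not all equal. All our chirotopes are uniform, and we omit the adjective from now on. We use the following standard facts. The first three are in \cite{OM}; for the fourth, see \cite[Sec.\ 9]{Knuth} or \cite[Sec.\ 7.4]{OM}.
\begin{enumerate}[(i)]
\item The restriction of a chirotope to a subset with at least $r$ elements is a chirotope. For $|C|<r$, the \emph{contraction} $\chi/C=\chi(C,\cdot)$ is a chirotope of rank $r-|C|$ on the complement of $C$.
\item There is a bijection $\chi\mapsto\chi^*$ (\emph{duality}) between chirotopes of ranks $r$ and $n-r$, with $\chi^*([n]\setminus B)=\pm\chi(B)$ for a sign that depends only on $B$.
\item Every chirotope of rank $2$ has the form $\chi(ab)=\sgn\det(v_a,v_b)$ for some vectors $v_a\in\R^2$.
\item $\log u(m,3)\le Km^2$.
\end{enumerate}
Here and below, $K$ is an absolute constant whose value may change from one occurrence to the next.

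We write $H$ for entropy, $I$ for mutual information, and $h$ for the binary entropy function. For a collection $S$ of $r$-sets, $\chi|_S$ is the list of signs $(\chi(B))_{B\in S}$. \emph{Shearer's inequality} \cite{CGFS} says that if every element of $S$ lies in exactly $t$ of the subcollections $S_1,S_2,\dots$, then $tH(\chi|_S)\le\sum_iH(\chi|_{S_i})$. \emph{Pinsker's inequality} implies that any two random signs $x,y$ satisfy
\begin{equation}\label{eq-pinsker}
\Cov(x,y)^2\le2\,I(x;y).
\end{equation}
Finally, $S_q$ denotes a random collection that contains each $r$-set independently with probability $q$. It is always independent of $\chi$.

\section{Periodic signotopes}\label{sec-periodic}

We first record a well-known fact, with a proof for completeness.

\begin{lem}\label{lem-chir}
Every signotope of rank $r\ge2$ is a chirotope. Hence $s(n,r)\le u(n,r)$.
\end{lem}

\begin{proof}
Permuting $a,b,c,d$ permutes the three signs in \eqref{eq-gp} up to a common factor, so we may take $a<b<c<d$. For $x<y$ among these four elements, put $\sigma(xy)=\chi(C\cup\{x,y\})$. For $x<y<z$, the signs $\sigma(yz),\sigma(xz),\sigma(xy)$ occur in this order in a packet, so they do not alternate. Thus $\sigma$ describes a tournament with no cyclic triangle, and there are real numbers $w_x$ with $\sigma(xy)=\sgn(w_y-w_x)$. Up to a common factor, the signs in \eqref{eq-gp} are those of the three terms in the identity
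\[ (w_b-w_a)(w_d-w_c)-(w_c-w_a)(w_d-w_b)+(w_d-w_a)(w_c-w_b)=0 . \]
They therefore cannot all be equal.
\end{proof}

\begin{prop}\label{prop-lower}
For $1\le r<n$, we have $\log s(n,r)\ge N$.
\end{prop}

\begin{proof}
Choose an integer $c$ such that the collection $F$ of $r$-sets with $\Sigma B\equiv c\pmod n$ has at least $N$ elements. Assign signs to the sets in $F$ arbitrarily, and for $B\notin F$ put
\[ \chi(B)=\sgn\sin\frac{\pi(\Sigma B-c)}{n}. \]
Along a packet $P$, the sums $\Sigma P-p$ are strictly decreasing, and they lie in a closed interval of length at most $n-1$. This interval contains at most one point of $c+n\Z$. If it contains none, then all the signs in the packet agree. If it contains one, then the members whose sums exceed that point have one sign, those whose sums are below it have the other sign, and at most one member lies between the two groups. In both cases there is at most one sign change. We obtain $2^{|F|}$ different signotopes.
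\end{proof}

\begin{expl}
Let $n=8$ and $r=4$. The largest single level is $\Sigma B=18$, which has $8$ sets. Periodicity adds the levels $10$ and $26$, with one set each, so there are $10$ free signs. When $n$ is much larger than $r$, the number of levels that contribute substantially has order $\sqrt r$.
\end{expl}

\begin{rem}
The collection $F$ is the constant weight code of Graham and Sloane \cite{GS}. Combined with an idea of Knuth \cite{Knuth74}, it gives the standard lower bound on the number of matroids. Dependencies of the same kind occur among the points of a finite subgroup of a cubic curve \cite{BGS} or of its higher-dimensional analogs \cite{LS}. For $r=3$, Proposition \ref{prop-lower} recovers the constant $1/6$ of \cite{Knuth}.
\end{rem}

\section{The entropy of a random sample of signs}\label{sec-sample}

In this section, $\chi$ is a random chirotope of rank $r$ on $[n]$, with an arbitrary distribution. The first lemma is the reduction to small rank used in \cite{BPP1}.

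\begin{lem}\label{lem-shearer}
Let $1\le k\le r$ and $m=n-r+k$. For a fixed collection $S$ of $r$-sets, let $S^C=\{B\in S:B\supseteq C\}$. Then $H(\chi|_S)$ is at most $M/\binom mk$ times the average of $H(\chi|_{S^C})$ over all $(r-k)$-sets $C$.
\end{lem}

\begin{proof}
Each $B\in S$ lies in $\binom rk$ of the collections $S^C$. Apply Shearer's inequality and the identity $\binom n{r-k}\binom mk=\binom nr\binom rk$.
\end{proof}

\begin{thm}\label{thm-order}
For $3\le r\le n-3$, we have $N\le\log s(n,r)\le\log u(n,r)\le KN$.
\end{thm}

\begin{proof}
The first two inequalities are Proposition \ref{prop-lower} and Lemma \ref{lem-chir}. For the third, duality lets us assume $r\le n/2$. Let $\chi$ be uniformly distributed, and apply Lemma \ref{lem-shearer} with $k=3$ to the collection of all $r$-sets. Each contraction $\chi/C$ has entropy at most $Km^2$, and $m\ge n/2$. Hence $\log u(n,r)\le KMm^2/\binom m3\le KN$.
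\end{proof}

Given a chirotope $\chi$, say that a collection $S$ \emph{forces} the $r$-set $B$ if every chirotope that agrees with $\chi$ on $S$ also agrees with $\chi$ at $B$. Whether this happens depends only on $S$ and $\chi|_S$. The next estimate is in the spirit of the sampling arguments of Clarkson and Shor \cite{CS}.

\begin{lem}\label{lem-force}
Fix a chirotope of rank $r\ge2$ on $[n]$, and let $0<p,q\le1$.
\begin{enumerate}[(a)]
\item The expected number of $r$-sets not forced by $S_q$ is at most $2q^{-5}M/(n-r+1)$.
\item Let $R\subseteq[n]$ contain each element independently with probability $p$, and let $T_R$ be the collection of $r$-sets that meet $R$. The expected number of $r$-sets not forced by $T_R$ is at most $2p^{-2}M/(n-r+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an $(r-2)$-set $C$, and realize $\chi/C$ by $m=n-r+2$ vectors in the plane. Their directions modulo $\pi$ place the elements outside $C$ on a circle. Suppose $c$ and $d$ lie on different arcs between $a$ and $b$. Then the cross-ratio of the four directions is negative, which means that the last two signs in \eqref{eq-gp} are equal. So the first sign must be their opposite. Consequently, $C+a+b$ is forced by the five sets obtained by adding $ac$, $ad$, $bc$, $bd$, or $cd$ to $C$.

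Put $\theta=q^5$ in part (a) and $\theta=p^2$ in part (b). In (a), the five sets all belong to $S_q$ with probability $\theta$. In (b), they all belong to $T_R$ if $c,d\in R$, which has probability $\theta$. In both cases, these events are independent for disjoint pairs $\{c,d\}$.

If the smaller of the two open arcs between $a$ and $b$ contains $j$ elements, then there are $j$ disjoint pairs $\{c,d\}$ as above. So $C+a+b$ is unforced with probability at most $(1-\theta)^j$. Each value of $j$ occurs for at most $m$ pairs $\{a,b\}$. The expected proportion of unforced sets among those containing $C$ is therefore at most
\[ \binom m2^{-1}\sum_{j\ge0}m(1-\theta)^j=\frac{2}{\theta(m-1)} . \]
Averaging over $C$ finishes the proof.
\end{proof}

We now show that a sparse sample carries only a small part of the entropy. It is important that the bound has no factor of $\log n$, since $n$ may be arbitrarily large compared with $r$. Define
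\[ \varphi(q)=H\bigl(\chi|_{S_q}\bigm|S_q\bigr)=\sum_Sq^{|S|}(1-q)^{M-|S|}H(\chi|_S). \]

\begin{prop}\label{prop-sample}
If $4\le r\le n/2$ and $0<q\le1$, then $\varphi(q)\le Kq^{1/3}N$.
\end{prop}

\begin{proof}
First consider a random chirotope of rank $4$ on $m\ge8$ elements. Fix a set $R$ of elements and a collection $S$ of $4$-sets. The signs on $T_R$ are determined by the $|R|$ contractions $\chi/e$ with $e\in R$, each of rank $3$. So $H(\chi|_{T_R})\le K|R|m^2$. Let $U$ be the collection of $4$-sets not forced by $T_R$. Once $\chi|_{T_R}$ is known, so is $U$, and there are at most $2^{|S\cap U|}$ possibilities for $\chi|_S$. Thus
\[ H(\chi|_S)\le K|R|m^2+\EE\,|S\cap U| . \]
Average this over $S=S_q$ and over an independent set $R$ as in Lemma \ref{lem-force}(b), with $p=q^{1/3}$. In rank $4$ we obtain
\[ \varphi(q)\le Kpm^3+\frac{2q}{p^2(m-3)}\binom m4\le Kq^{1/3}m^3 . \]

For general $r$, apply Lemma \ref{lem-shearer} with $k=4$, and average over $S=S_q$. For each $C$, the signs on $S_q^C$ form a sample of density $q$ from $\chi/C$, which has rank $4$ on $m=n-r+4\ge n/2$ elements. Hence $\varphi(q)\le Kq^{1/3}Mm^3/\binom m4\le Kq^{1/3}N$.
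\end{proof}

\section{Nearly independent signs}\label{sec-indep}

Conditioning on a random sample of a family of random variables tends to destroy the correlations among the rest. This principle is due to Montanari \cite{Montanari} and to Raghavendra and Tan \cite{RT}. We need a version whose errors are measured against $N$, which is much smaller than the number $M$ of variables. Call a random sign \emph{$\delta$-uncertain} if it takes each of its two values with probability at least $\delta$.

\begin{prop}\label{prop-pin}
For every $\varepsilon>0$ there are constants $\delta\in(0,1/2)$ and $L$ with the following property. Let $4\le r\le n-4$, and let $\XX$ be a nonempty family of chirotopes of rank $r$ on $[n]$. Then there are a random element $\chi$ of $\XX$ and a (non-random) collection $F$ of $r$-sets such that:
\begin{enumerate}[(a)]
\item $\log|\XX|\le|F|+\varepsilon N$;
\item $\chi(B)$ is $\delta$-uncertain for every $B\in F$;
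\item $\sum_{B\ne B'}\Cov(\chi(B),\chi(B'))^2\le L|F|$, where the sum runs over all ordered pairs of distinct $r$-subsets of $[n]$.
\end{enumerate}
\end{prop}

\begin{proof}
The statement is unchanged by duality, so assume $r\le n/2$. If $\log|\XX|\le\varepsilon N$, take $\chi$ constant and $F$ empty. Otherwise, start with $\chi$ uniformly distributed on $\XX$. Let $q\in(0,1/2)$ be a constant to be chosen.

The polynomial $\varphi$ is nondecreasing on $[0,1]$, and $\varphi(0)=0$. Its second derivative at $t$ is the sum, over ordered pairs $B\ne B'$, of the expectation of
\[ H(\chi|_{S\cup\{B,B'\}})-H(\chi|_{S\cup\{B\}})-H(\chi|_{S\cup\{B'\}})+H(\chi|_S)
=-I\bigl(\chi(B);\chi(B')\bigm|\chi|_S\bigr), \]
where $S=S_t\setminus\{B,B'\}$. In particular, $\varphi''\le0$. By Proposition \ref{prop-sample} and integration by parts,
\[ KN\ge\varphi(2q)=2q\,\varphi'(2q)-\int_0^{2q}t\,\varphi''(t)\,dt\ge-q\int_q^{2q}\varphi''(t)\,dt . \]
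So we can fix $t\in[q,2q]$ with $-\varphi''(t)\le KN/q^2$.

Let $Y=(S_t,\chi|_{S_t})$. The conditional mutual information of $\chi(B)$ and $\chi(B')$ vanishes when $B$ or $B'$ belongs to $S_t$, and therefore
\[ \sum_{B\ne B'}I(\chi(B);\chi(B')\mid Y)=-(1-t)^2\varphi''(t)\le KN/q^2 . \]
Let $\Delta_Y$ be the sum in (c), computed for the conditional distribution of $\chi$ given $Y$. By \eqref{eq-pinsker}, we have $\EE\Delta_Y\le KN/q^2$.

Let $F_Y$ be the collection of $r$-sets whose signs are $\delta$-uncertain given $Y$. For a given value of $Y$, the sign of a set in $F_Y$ has entropy at most $1$. The sign of any other set has entropy at most $h(\delta)$, and it has entropy $0$ if $S_t$ forces that set. By Lemma \ref{lem-force}(a), the expected number of unforced sets is at most $4q^{-5}N$. The chain rule, subadditivity, and Proposition \ref{prop-sample} now give
\[ \log|\XX|=\varphi(t)+H(\chi\mid Y)\le Kq^{1/3}N+4h(\delta)q^{-5}N+\EE|F_Y| . \]
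Choose $q$, and then $\delta$, so that the first two terms on the right add up to at most $\varepsilon N/2$. Then choose $L$ so that $\EE\Delta_Y/L\le\varepsilon N/2$. These choices depend only on $\varepsilon$, and they yield
\[ \EE\bigl[\,|F_Y|-\Delta_Y/L\,\bigr]\ge\log|\XX|-\varepsilon N>0 . \]
Take a value $y$ of $Y$ at which $|F_y|-\Delta_y/L$ is at least its mean. The collection $F_y$ and the conditional distribution of $\chi$ given $Y=y$ satisfy (a), (b), and (c).
\end{proof}

To exploit small covariances, we need a constraint that can be detected by looking at pairs of signs.

\begin{defn}
A family $\XX$ of chirotopes of rank $r$ on $[n]$ is \emph{framed} if, for any three distinct members $B_1,B_2,B_3$ of a packet, there are signs $\eta_1,\eta_2,\eta_3$ such that $\eta_1\chi(B_1)$, $\eta_2\chi(B_2)$, $\eta_3\chi(B_3)$ are not all equal for any $\chi\in\XX$.
\end{defn}

\begin{expl}\label{ex-framed}
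\begin{enumerate}[(a)]
\item The family of all signotopes is framed: negate the middle one of the three members.
\item Consider the chirotopes of rank $r$ on $[n+1]$ that have a prescribed contraction $\chi/(n+1)$. Their restrictions to $[n]$ form a framed family. This is condition \eqref{eq-gp} with $d=n+1$, since the three factors that involve $d$ are prescribed.
\end{enumerate}
\end{expl}

\begin{lem}\label{lem-nae}
Let $x,y,z$ be random signs that are never all equal, and put
\[ \Gamma=|\Cov(x,y)|+|\Cov(y,z)|+|\Cov(x,z)| . \]
\begin{enumerate}[(a)]
\item If $x$ and $y$ are $\delta$-uncertain, then $\Gamma\ge4\delta^2$.
\item If $y$ is $\delta$-uncertain, then $\PP(x=z)\le\Gamma/\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The indicator of the event $x=y=z$ is $(1+xy+yz+xz)/4$, and by hypothesis its mean is $0$. Let $x',y',z'$ be independent, with the same distributions as $x,y,z$ respectively. Comparing the means of the two indicators gives $\PP(x'=y'=z')\le\Gamma/4$. In (a), this probability is at least $\delta^2$. In (b), it is at least $\delta\,\PP(x'=z')$, and so
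\[ \PP(x=z)=\PP(x'=z')+\frac{\Cov(x,z)}2\le\frac{\Gamma}{4\delta}+\frac\Gamma2\le\frac\Gamma\delta . \qedhere \]
\end{proof}

\begin{lem}\label{lem-adj}
If the family $\XX$ in Proposition \ref{prop-pin} is framed, then $\adj(F)\le L'|F|$, where $L'=3L/\delta^4$ depends only on $\varepsilon$.
\end{lem}

\begin{proof}
An adjacent pair of $r$-sets belongs to exactly $r-1$ triples of members of a packet. Hence at least $(r-1)\adj(F)/3$ such triples contain two sets from $F$. By Lemma \ref{lem-nae}(a), each of these triples contains a pair whose squared covariance is at least $\delta^4$. Each pair is obtained from at most $r-1$ triples. Thus the sum in Proposition \ref{prop-pin}(c) is at least $\delta^4\adj(F)/3$.
\end{proof}

\section{Asymptotic enumeration of uniform oriented matroids}\label{sec-om}

Lemma \ref{lem-adj} says that $F$ is close to being a constant weight code, so the usual packing bound for such codes applies to it.

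\begin{prop}\label{prop-framed}
As $\min\{r,n-r\}\to\infty$, uniformly over nonempty framed families $\XX$ of rank $r$ on $[n]$,
\[ \log|\XX|\le\frac{(1+o(1))\,M}{1+\max\{r,n-r\}} . \]
\end{prop}

\begin{proof}
Fix $\varepsilon>0$, and take $F$ from Proposition \ref{prop-pin}. For an $(r-1)$-set $A$, let $d_A$ be the number of sets in $F$ that contain $A$. Since $d\le1+\binom d2$ for every integer $d\ge0$,
\[ r|F|=\sum_Ad_A\le\binom n{r-1}+\adj(F) . \]
Counting with packets in place of $(r-1)$-sets gives $(n-r)|F|\le\binom n{r+1}+\adj(F)$. By Lemma \ref{lem-adj}, once $r$ and $n-r$ exceed $L'$ we have
\begin{equation}\label{eq-pack}
|F|\le\frac{r}{r-L'}\cdot\frac{M}{n-r+1}\qquad\text{and}\qquad|F|\le\frac{n-r}{n-r-L'}\cdot\frac M{r+1} .
\end{equation}
Finally, $\log|\XX|\le|F|+\varepsilon N$ and $N\le M/(1+\max\{r,n-r\})$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{thm}\label{thm-om}
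As $\min\{r,n-r\}\to\infty$, we have $\log u(n,r)\le(1+o(1))M/\max\{r,n-r\}$. In particular, $\log u(n,r)\sim N$ if $r\to\infty$ and $r=o(n)$.
\end{thm}

\begin{proof}
By duality, assume $r\le n/2$. Let $J=\lfloor r/2\rfloor$ and $0\le j<J$. A chirotope of rank $r-j$ on $[n-j]$ is determined by its contraction at the element $n-j$ together with its restriction to $[n-j-1]$. When the contraction is given, the possible restrictions form a framed family, by Example \ref{ex-framed}(b). So Proposition \ref{prop-framed} gives, uniformly in $j$,
\[ \log u(n-j,r-j)\le\log u(n-j-1,r-j-1)+\frac{1+o(1)}{n-r}\binom{n-j-1}{r-j} . \]
Add these inequalities, and use $\sum_{j=0}^r\binom{n-j-1}{r-j}=M$, to get
\[ \log u(n,r)\le\log u(n-J,r-J)+\frac{(1+o(1))M}{n-r} . \]
We have $\binom{n-J}{r-J}\le(r/n)^JM\le2^{-J}M$. By Theorem \ref{thm-order}, the first term on the right is thus at most $K2^{-J}M/(n-r)$, which is negligible. The last assertion follows from the lower bound in Theorem \ref{thm-order}.
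\end{proof}

\begin{cor}
Let $u(n)$ be the number of uniform oriented matroids on $[n]$, of all ranks. Then
\[ \frac{1-o(1)}n\binom n{\lfloor n/2\rfloor}\le\log u(n)\le\frac{2+o(1)}n\binom n{\lfloor n/2\rfloor} . \]
Hence $\log\log u(n)=n-\frac32\log n+O(1)$.
\end{cor}

\begin{proof}
For the lower bound, use Theorem \ref{thm-order} with $r=\lfloor n/2\rfloor$. For the upper bound, use Theorem \ref{thm-om} when $n/4\le r\le3n/4$. For every other rank, the trivial bound $\log u(n,r)\le\binom nr$ is exponentially smaller than $\binom n{\lfloor n/2\rfloor}$.
\end{proof}

\section{Asymptotic enumeration of the higher Bruhat orders}\label{sec-bruhat}

The second bound in \eqref{eq-pack} charges each $B\in F$ only for the $n-r$ packets that contain it. When $r$ is proportional to $n$, this is not enough. We will show that, in a signotope, $B$ also uses up the sign changes of about $(n-r)^2/r$ packets that do not contain it. The charging is reminiscent of the way Kelly and Moser \cite{KM} count ordinary lines.

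Until the proof of Theorem \ref{thm-main}, we let $n\to\infty$ with $r/n\to\alpha\in(0,1)$. We fix $\varepsilon>0$ and an integer $\ell\ge2$, and implied constants may depend on $\alpha$, $\varepsilon$, and $\ell$. Let $F$ be given by Proposition \ref{prop-pin} for the family of all signotopes. By \eqref{eq-pack} and Lemma \ref{lem-adj},
\begin{equation}\label{eq-sizes}
|F|=O(N)\qquad\text{and}\qquad\adj(F)=O(N)=o(M) .
\end{equation}

\subsection{Packets that contain an uncertain set}

\begin{defn}
Let $\chi$ be a signotope, let $B\in F$ and $g\in[n]\setminus B$, and put $P=B+g$. The pair $(B,g)$ is \emph{good} if:
\begin{enumerate}[(i)]
\item $B$ is the only member of $P$ that lies in $F$;
\item $g$ has a predecessor $g^-$ and a successor $g^+$ in $P$; and
\item $\chi(P-g^-)\ne\chi(P-g^+)$.
\end{enumerate}
\end{defn}

Different good pairs give different packets, by (i). By (iii), the sign change in the packet of a good pair occurs immediately before or immediately after $B$.

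\begin{lem}\label{lem-good}
There is a signotope $\chi$ for which all but $o(M)$ of the $(n-r)|F|$ pairs $(B,g)$ are good.
\end{lem}

\begin{proof}
At most $2\adj(F)$ pairs violate (i). A pair violates (ii) only if $g<\min B$ or $g>\max B$. The number of $r$-sets that avoid the first $\lfloor\sqrt n\rfloor$ or the last $\lfloor\sqrt n\rfloor$ elements of $[n]$ is at most $2(1-r/n)^{\lfloor\sqrt n\rfloor}M=o(N)$. So at most $2\sqrt n\,|F|+n\cdot o(N)=o(M)$ pairs violate (ii).

Now let $\chi$ be the random signotope from Proposition \ref{prop-pin}. For each pair that satisfies (ii), apply Lemma \ref{lem-nae}(b) with $x=\chi(P-g^-)$, $y=-\chi(B)$, and $z=\chi(P-g^+)$. The expected number of violations of (iii) is at most $1/\delta$ times a sum of at most $3n|F|$ absolute covariances. A given pair of $r$-sets appears at most twice in this sum, because it determines its packet and lies in at most two triples of consecutive members. By the Cauchy--Schwarz inequality and Proposition \ref{prop-pin}(c), the sum is at most
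\[ \sqrt{3n|F|}\,\sqrt{2L|F|}=O(\sqrt n\,N)=o(M) . \]
Choose a value of $\chi$ with no more than the expected number of violations.
\end{proof}

From now on, $\chi$ is the fixed signotope of Lemma \ref{lem-good}.

\subsection{Packets near an uncertain set}

A \emph{window} is a quadruple $(B,i,e,j)$ such that $B\in F$, $1\le i<e<j\le n$, $j-i\le\ell$, and $e$ is the only element of $B$ in the interval $[i,j]$. Define
\begin{equation}\label{eq-w}
w_\ell=\alpha\sum_{k=2}^{\ell}(k-1)(1-\alpha)^k,\qquad\text{so that}\qquad\lim_{\ell\to\infty}w_\ell=\frac{(1-\alpha)^2}{\alpha} .
\end{equation}
An element $f$ of a set $B\in F$ is \emph{private} if no other set in $F$ contains $B-f$. A window is \emph{good} if the pairs $(B,i)$ and $(B,j)$ are good, $e$ is private in $B$, and at least $r/2$ other elements of $B$ are private.

\begin{lem}\label{lem-windows}
There are at least $w_\ell\,n|F|-o(M)$ good windows.
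\end{lem}

\begin{proof}
For any $B\subseteq[n]$, let $W(B)$ count the triples $i<e<j$ in $[n]$ with $j-i\le\ell$ and $B\cap[i,j]=\{e\}$. Suppose that $B$ contains each element independently with probability $r/n$. Sorting the triples by $k=j-i$ shows that $\EE W(B)=(w_\ell+o(1))n$. Adding or removing one element changes $W(B)$ by $O(1)$. The bounded differences inequality \cite{McDiarmid} therefore shows that $W(B)$ deviates from its mean by more than $n^{2/3}$ with probability $\exp(-\Omega(n^{1/3}))$. Since $r$ is the most likely size of $B$, the event $|B|=r$ has probability at least $1/(n+1)$. It follows that $W(B)=(w_\ell+o(1))n$ for all but $o(N)$ of the $r$-sets. By \eqref{eq-sizes}, there are at least $w_\ell\,n|F|-o(M)$ windows.

It remains to show that only $o(M)$ windows fail to be good. Each pair $(B,g)$ plays the role of $(B,i)$ or $(B,j)$ in $O(1)$ windows, so the pairs that are not good spoil $o(M)$ windows. There are at most $2\adj(F)=O(N)$ pairs $(B,f)$ in which $f$ is a non-private element of $B$, and each plays the role of $(B,e)$ in $O(1)$ windows. The same count shows that only $O(N/n)$ sets in $F$ have at least $r/2-1$ non-private elements, and each of these sets has $O(n)$ windows.
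\end{proof}

Say that a window is \emph{crossing} if $\chi(B-e+i)\ne\chi(B-e+j)$; that is, moving $e$ to the left and moving it to the right produce opposite signs. In the construction of Proposition \ref{prop-lower}, every window has this property. The next lemma shows that the same is nearly true in general.

\begin{lem}\label{lem-cross}
At most $\frac4r\binom n{r+1}=o(M)$ good windows are not crossing.
\end{lem}

\begin{proof}
Let $(B,i,e,j)$ be a good window with $\chi(B-e+i)=\chi(B-e+j)=\sigma$, and put $Q=B+i+j$. The elements $i,e,j$ are consecutive in $Q$. Let $f\in B-e$, so that $f<i$ or $f>j$.

In the packet $Q-i=B+j$, the predecessor of $j$ is $e$, and deleting $e$ gives the sign $\sigma$. Since $(B,j)$ is good, deleting the successor of $j$ gives $-\sigma$. There is only one sign change, so
\[ \chi(Q-i-f)=\begin{cases}\sigma&\text{if }f<i,\\-\sigma&\text{if }f>j.\end{cases} \]
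In the packet $Q-j=B+i$, the successor of $i$ is $e$, and deleting $e$ again gives $\sigma$. Since $(B,i)$ is good,
\[ \chi(Q-j-f)=\begin{cases}-\sigma&\text{if }f<i,\\\sigma&\text{if }f>j.\end{cases} \]
In either case, the packet $P=Q-f$ satisfies $\chi(P-i)\ne\chi(P-j)$. Its sign change therefore occurs immediately before or immediately after the member $P-e$.

Now restrict $f$ to the private elements of $B$ other than $e$, and consider the map $(B,i,e,j,f)\mapsto P$. Given $P$, the position of its sign change leaves at most two possibilities for $e$. Then $i$ and $j$ are the neighbors of $e$ in $P$, and $B-f=P-i-j$. Because $f$ is private, this set determines $B$ and $f$. So the map is at most two-to-one. Each window under consideration has at least $r/2$ choices of $f$, and there are $\binom n{r+1}$ packets, so the bound follows.
\end{proof}

\begin{lem}\label{lem-charge}
The number of good pairs plus the number of good crossing windows is at most $\binom n{r+1}$.
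\end{lem}

\begin{proof}
Assign to each good pair $(B,g)$ the packet $B+g$; we have seen that these packets are distinct. Assign to each good crossing window $(B,i,e,j)$ the packet $P=B-e+i+j$. The elements $i$ and $j$ are consecutive in $P$, and the unique sign change of $P$ occurs between $P-i$ and $P-j$. Thus $P$ determines $i$, $j$, and $B-e$. Since $e$ is private, it also determines $B$ and $e$. So different windows receive different packets.

Suppose that this packet $P$ is also assigned to a good pair $(B',g)$. The sign change of $P$ occurs next to $P-g$, so $g\in\{i,j\}$, and hence $B'\supseteq B-e$. Since $e$ is private, $B'=B$. This is impossible, because $e\in B$ and $e\notin P$.
\end{proof}

\begin{thm}\label{thm-main}
As $\min\{r,n-r\}\to\infty$,
\[ \log s(n,r)\sim\frac1n\binom nr . \]
Equivalently, $\log|B(n,k)|\sim\frac1n\binom n{k+1}$ as $\min\{k,n-k\}\to\infty$.
\end{thm}

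\begin{proof}
By Proposition \ref{prop-lower}, we need only show that $\limsup\,(\log s(n,r))/N\le1$. Passing to a subsequence, we may assume that $r/n\to\alpha\in[0,1]$. If $\alpha$ is $0$ or $1$, then $\max\{r,n-r\}\sim n$, and the result follows from Example \ref{ex-framed}(a) and Proposition \ref{prop-framed}.

Suppose $0<\alpha<1$, and fix $\varepsilon$ and $\ell$. Lemmas \ref{lem-good}, \ref{lem-windows}, \ref{lem-cross}, and \ref{lem-charge} together give
\[ (n-r)|F|+w_\ell\,n|F|\le\binom n{r+1}+o(M)=\Bigl(\frac{1-\alpha}\alpha+o(1)\Bigr)M . \]
Since $M=nN$ and $\log s(n,r)\le|F|+\varepsilon N$, we conclude that
\[ \limsup\frac{\log s(n,r)}N\le\varepsilon+\frac{(1-\alpha)/\alpha}{1-\alpha+w_\ell} . \]
By \eqref{eq-w}, the denominator tends to $1-\alpha+(1-\alpha)^2/\alpha=(1-\alpha)/\alpha$ as $\ell\to\infty$. Letting $\ell\to\infty$ and $\varepsilon\to0$ proves the theorem.
\end{proof}

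\end{document}
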